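# Blocked Clauses Beyond Flat Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiesl, Suda, Seidl, Tompits and Biere proved that blocked clauses are redundant in first-order logic. When equality is present, their criterion and its successors give up unification and do not let equations block. We prove a redundancy theorem that strictly contains these criteria. It restores unification for a large class of function symbols, and it lets positive equations block. For predicate literals, its syntactic form can be tested in near-quadratic time, which is optimal under the Hitting Set Conjecture. We also prove that the original theorem holds in polymorphic higher-order logic with Henkin semantics and choice, which Blanchette and Vukmirović left open, and that it fails without choice.

## 1. Previous and new results

Throughout, $F$ is a finite set of clauses and $C$ is a further clause. Distinct clauses share no variables. We call $C$ *redundant* with respect to $F$ if satisfiability of $F$ implies satisfiability of $F\cup\{C\}$. For tuples, $\bar s\approx\bar t$ is the conjunction of the component equations, and $\bar s\not\approx\bar t$ is its negation.

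Let $C=L\lor C'$ with $L=P(\bar s)$, where $P$ is not equality. Negative $L$ is treated symmetrically everywhere. Let $I$ be a nonempty set of literals $\neg P(\bar t)$ of a clause $D$. The *flat $L$-resolvent* is
$$R_I=C'\lor(D\setminus I)\lor\bigvee_{\neg P(\bar t)\in I}\bar s\not\approx\bar t .$$
It is *binary* if $|I|=1$. If $\bar s$ and all these $\bar t$ have a most general unifier $\sigma$, the *$L$-resolvent* is $(C'\lor(D\setminus I))\sigma$.

### What was known

1. **Kiesl et al. [1]** proved that $C$ is redundant if all its flat $L$-resolvents with $F$ are valid (*equality-blocked*). If equality does not occur, validity of the $L$-resolvents suffices (*blocked*). Their test makes quadratically many validity checks per partner clause $D$. They conjectured that blocking removes unused quantifier-free definitions, and gave a quantified definition for which the argument fails.

2. **Kiesl and Suda [2]** (see also [3]) weakened "valid" to "implied by $F$". This gives *implication modulo resolution* without equality, and *implication modulo flat resolution* with equality. These are the strongest general principles of this kind that I know of. The deletion condition for SCAN in [6] asks that $F$ imply all iterated binary flat resolvents with $C$. Each $R_I$ is equivalent to an instance of one of these, so that condition is a special case.

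3. **Vukmirović, Blanchette and Heule [4, 5]** use a *binary criterion*: the binary flat $L$-resolvents are valid, and no literal of $C'$ has the predicate and polarity of $L$. Blanchette and Vukmirović [5] extend it to higher-order logic under a polymorphism-safety condition. Of the notion in [1] they write: "We were unsuccessful at showing that a generalization of blocked clause elimination based on their concept preserves unsatisfiability with respect to general interpretations."

### What is new

- **A stronger redundancy theorem (Theorem 3).** It strictly contains all the first-order criteria above (Proposition 5). It also removes unused definitions with arbitrary quantifiers (Corollary 6).
- **The complexity of the test (Theorems 8 and 9).** The test takes time $\tilde O(m^2)$ per partner clause for predicate literals, where $m$ is the input size. There is a matching conditional lower bound. For blocking equations the exact test is fixed-parameter tractable and coNP-complete.
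- **Optimality (Theorem 10).** When $P$ occurs positively in neither $C'$ nor the partner clause, the test is complete for the information it uses.
- **Higher-order logic (Theorems 11 and 12).** The generalization sought in [5] is true, even without polymorphism-safety. It becomes false if choice is removed, or if "valid" is weakened to "implied".

The results are theoretical, and I report no experiments. I do not claim to subsume transformations of whole clause sets, such as predicate elimination or quasipure literal elimination.

## 2. Repairing a model

We view a structure as a collection of tables, one for each symbol. The proof in [1] flips entries of a predicate table. We also overwrite entries of function tables. The use of an explicit witness follows propagation redundancy in SAT [7]; see [8] for related model updates in SMT.

Let $C$ have variables $\bar x$. A **patch** for $C$ is a finite set $\omega$ of literals in these variables, each of the form
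$$P(\bar s),\qquad \neg P(\bar s),\qquad\text{or}\qquad f(\bar s)\approx t .$$
The symbol $P$ or $f$ is the *head* of the literal. The heads must be distinct, and no head may occur in any of the terms $\bar s,t$ of $\omega$.

For a structure $M$ and a tuple $\bar a$ of elements, $M[\omega(\bar a)]$ is obtained by overwriting, for each head, the entry at $\bar s(\bar a)$ so that the literal becomes true. The positions and the values written do not depend on how the heads are interpreted.

Let $C^\circ$ be the disjunction of those literals of $C$ that contain no head. Put
$$K(\bar x)=\neg C^\circ(\bar x)\land\bigwedge\omega(\bar x).$$
The patch is a **witness for $C$ over** a possibly infinite clause set $G$ if the following hold.

- **(W1)** $G\models K(\bar x)\to C(\bar x)$.
- **(W2)** For each equation $f(\bar s)\approx t$ in $\omega$,
$$G\models K(\bar y)\land\neg C(\bar x)\land\bar s(\bar x)\approx\bar s(\bar y)\ \to\ t(\bar x)\approx t(\bar y).$$
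- **(W3)** If $M\models G$ and $C(\bar a)$ is false in $M$, then $M[\omega(\bar a)]\models G$.

**Lemma 1.** If $C$ has a witness over $G$, then every model of $G$ can be turned into a model of $G\cup\{C\}$ by reinterpreting only the heads.

*Proof.* Let $M\models G$. Call a set $S$ of tuples *good* if:

1. $C^\circ(\bar a)$ is false in $M$ for every $\bar a\in S$;
2. the patches $\omega(\bar a)$, for $\bar a\in S$, never write different values into the same entry;
3. the structure $M[S]$ obtained by applying all these patches satisfies $G$.

The empty set is good. Let $S$ be the union of a nonempty chain of good sets. Conditions 1 and 2 clearly hold for $S$. Evaluating a clause of $G$ at a tuple in $M[S]$ consults finitely many entries. Some member $S'$ of the chain already overwrites all those among them that $S$ overwrites. The evaluation is then identical in $M[S']$, so the clause is true. Hence $S$ is good.

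By Zorn's lemma there is a maximal good set $S$. Note that $M[S]\models K(\bar b)$ for every $\bar b\in S$.

Suppose $C(\bar a)$ is false in $M[S]$. By (W1), $\bar a\notin S$. The set $S\cup\{\bar a\}$ satisfies condition 1 because $C^\circ$ contains no head. It satisfies condition 2 by (W2), applied in $M[S]$, and condition 3 by (W3). This contradicts maximality. ∎

Unlike the criterion of [1], ours must check $C$ against a copy of itself. For $G=\{a\not\approx b\}$, the clause $f(x)\approx y$, taken as its own patch, satisfies (W1) and (W3) but is not redundant.

## 3. Free symbols in the presence of equality

Constants count as function symbols. For a set $\Gamma$ of function symbols, $\mathrm{Free}(\Gamma)$ consists of Clark's axioms [11]:

- $f(\bar x)\not\approx g(\bar y)$ for distinct $f,g\in\Gamma$;
- $f(\bar x)\not\approx f(\bar y)\lor x_i\approx y_i$ for $f\in\Gamma$ and each $i$;
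- $x\not\approx t$ for each non-variable term $t$ over $\Gamma$ that contains $x$.

We may also colour some of the function symbols. Let $\Delta$ consist of the clauses $f(\bar x)\not\approx g(\bar y)$ for coloured symbols $f,g$ of different colours. From now on, $T$ denotes a theory of the form $\mathrm{Free}(\Gamma)\cup\Delta$.

Let $E$ be the set of equations that occur as positive literals in $F$. We read them as universally quantified identities and ignore the clauses around them. Obtain $E_\Gamma$ by replacing, in each equation, every maximal subterm headed by a $\Gamma$-symbol with a new variable. Equal subterms receive the same variable.

We call $T$ **admissible** for $F$ if:

- **(A1)** $\Gamma=\emptyset$, or $E_\Gamma$ has a model with at least two elements;
- **(A2)** $E\cup\Delta$ has a model.

Here are three ways to obtain an admissible theory.

**(a)** The theory $T=\emptyset$ is always admissible.

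**(b)** If $E$ has a model with at least two elements, use no colours and let $\Gamma$ be any set of symbols not occurring in $E$. This applies when $E$ consists of laws of groups, rings or lattices. It also applies when each equation has the same variables on both sides: interpret every symbol on $\{0,1\}$ as the conjunction of its arguments.

**(c)** Say that $F$ *conforms* to $T$ if every equation in $E$ has the form $f(\dots)\approx g(\dots)$, where $f,g\notin\Gamma$ have the same colour. Then $T$ is admissible. For (A1), interpret all symbols on $\{0,1\}$ as the constant $0$. For (A2), interpret each coloured symbol as the constant function whose value is its colour.

If no equation in $E$ has a variable as a side, (c) gives a canonical choice. Let $\Gamma$ consist of the symbols that head no side. Colour the symbols by the connected components of the graph that joins the two heads of each equation.

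**Lemma 2.** If $F$ is satisfiable and $T$ is admissible for $F$, then $F\cup T$ is satisfiable.

For ground formulas, case (c) is close to the "positive equality" method of Bryant, German and Velev [9]. Enlarging a model by copying elements is familiar from monotonicity analysis [10].

*Proof.* Choose countable models $M\models F$ and $A\models E\cup\Delta$. If $\Gamma=\emptyset$, let $B$ be the one-element algebra. Otherwise, choose $B\models E_\Gamma$ with domain $\mathbb N$. This is possible by (A1), because identities are preserved by direct powers and subalgebras.

Define a structure $N$ on $M\times A\times B$. Predicates read only the first coordinate. Function symbols outside $\Gamma$ act coordinatewise. Symbols in $\Gamma$ act coordinatewise on the first two coordinates.

It remains to define the third coordinate for symbols in $\Gamma$. Enumerate all pairs $(f,\bar d)$ with $f\in\Gamma$ and $\bar d$ an argument tuple from $N$. Give each $f(\bar d)$ in turn a number that has not been assigned before and that exceeds the third coordinates of all the $d_i$.

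The third coordinate shows that $N\models\mathrm{Free}(\Gamma)$. The second shows that $N\models\Delta$.

Now take $D\in F$ and an assignment in $N$. Some literal of $D$ is true in $M$ under the projected assignment. The projection is a homomorphism, so if this literal is a predicate literal or a disequation, it is true in $N$.

Suppose it is an equation $u\approx v$. The first coordinates of $u$ and $v$ agree by assumption, and the second agree because $A\models E$. Give each abstraction variable the third coordinate of the subterm it replaces, and each original variable its own third coordinate. The third coordinates of $u$ and $v$ are then the values in $B$ of the abstracted sides. They agree because $B\models E_\Gamma$. ∎

## 4. The main theorem

Fix $T$, $C$, and a patch $\omega$ none of whose heads occurs in $T$. A clause $D$ **passes the test** if:

> For every $M\models T$ and all $\bar a,\bar b$: if $C(\bar a)$ is false and $D(\bar b)$ is true in $M$, then $D(\bar b)$ is true in $M[\omega(\bar a)]$.

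We call $C$ **$T$-blocked** in $F$ by $\omega$ if (W1) and (W2) hold with $G=T$ and every $D\in F$ passes the test.

**Theorem 3.** Let $T$ be admissible for $F$. If $C$ has a witness over $F\cup T$, then $C$ is redundant with respect to $F$. In particular, every $T$-blocked clause is redundant. If $T=\emptyset$, every model of $F$ can moreover be repaired on its own domain.

*Proof.* If $F$ is satisfiable, so is $F\cup T$ by Lemma 2. Apply Lemma 1 with $G=F\cup T$. When $T=\emptyset$, Lemma 1 applies directly to any model of $F$.

If $C$ is $T$-blocked, the patch preserves $F$ by the test. It preserves $T$ because no head occurs in $T$. So it is a witness over $F\cup T$. ∎

To compare this with earlier work, take $\omega=\{L\}$ with $L=P(\bar s)\in C$. Conditions (W1) and (W2) then hold automatically.

**Lemma 4.** Suppose that, under some assignment, $C$ is false in $M$, and $D$ is true in $M$ but false after $L$ is made true. Let $I$ consist of the literals $\neg P(\bar t)$ of $D$ for which $\bar t$ and $\bar s$ have the same value.

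1. The set $I$ is nonempty, and $R_I$ is false in $M$.
2. If $P$ does not occur positively in $C'$, then for each $\ell\in I$ the binary resolvent $R_{\{\ell\}}$ is false in the patched structure.

*Proof.* The literals in $I$ are exactly those that change from true to false. So $I\ne\emptyset$, and every other literal of $D$ was already false in $M$. This proves 1. In case 2, the clause $C'$ stays false after the patch, and all of $D$ is then false. ∎

**Proposition 5.**

1. Equality-blocked clauses, and clauses satisfying the binary criterion, are $\emptyset$-blocked. Clauses implied modulo flat resolution have a witness over $F$.
2. Suppose $\Gamma$ contains all function symbols of $L$ and of the literals $\neg P(\bar t)$ in $F$. If all $L$-resolvents are valid, then $C$ is $T$-blocked. If they are implied by $F$, then $\{L\}$ is a witness over $F\cup T$.

*Proof.* Part 1 follows directly from Lemma 4.

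For part 2 we use the standard property of Clark's axioms [11]. If an assignment in a model of $\mathrm{Free}(\Gamma)$ satisfies finitely many equations between $\Gamma$-terms, then these equations have an idempotent most general unifier $\sigma$, and each variable $x$ has the same value as $x\sigma$. Thus an assignment that falsifies $R_I$ also falsifies the corresponding $L$-resolvent. Now apply Lemma 4. ∎

Without equality we have $E=\emptyset$, so $\Gamma$ may contain all function symbols. Part 2 then recovers blocked clauses and implication modulo resolution. With choice (b) it gives more:

> Blocking by unification remains sound with equality, provided that the positive equations have a model with at least two elements and share no function symbol with the $P$-literals.

The first proviso is necessary. If $E$ has only one-element models and $a,b$ are new constants, then $P(a)$ is not redundant with respect to $E\cup\{\neg P(b)\}$.

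The next two examples show that each ingredient gives a strict extension.

**Example (free symbols).** Let
$$F=\{x\cdot e\approx x,\quad Q(e),\quad \neg P(g(y))\lor Q(y),\quad \neg P(c)\},\qquad C=P(g(z))\lor\neg Q(z).$$
By (b), $T=\mathrm{Free}(\{g,c\})$ is admissible. Since $g$ is injective and never takes the value $c$, the patch $\{P(g(z))\}$ $T$-blocks $C$. The one-element structure with $P$ false and $Q$ true satisfies $F$, and it falsifies a binary flat resolvent on each literal of $C$. So none of the criteria in Section 1 applies.

**Example (a blocking equation).** Let
$$F=\{Q(y)\lor f(y)\approx a,\quad Q(b)\},\qquad C=f(x)\approx g(x)\lor\neg Q(x).$$
The patch $\{f(x)\approx g(x)\}$ $\emptyset$-blocks $C$, since it changes $f$ only where $Q$ holds. The earlier criteria can use only the literal $\neg Q(x)$. Its resolvent with $Q(b)$ is equivalent to $f(b)\approx g(b)$, which $F$ does not imply.

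### Unused definitions

Consider a definition $\forall\bar x\,(P(\bar x)\leftrightarrow\varphi)$, where $P$ occurs neither in $\varphi$ nor elsewhere in the formula. Drop vacuous quantifiers. The *Tseitin clausification* uses $P$ as the name of $\varphi$, and names each proper subformula occurrence by a new predicate through a full equivalence. It then clausifies these equivalences using new Skolem functions.

**Corollary 6.** For arbitrary $\varphi$, all clauses of this clausification can be removed one at a time as $\emptyset$-blocked clauses, using patches of at most two literals.

*Proof.* Work from the root downwards. When we reach a name $P$, it occurs only in its own defining clauses.

Suppose $P(\bar x)$ is defined by a quantifier-free formula $\theta$. Its clauses have the forms $\neg P(\bar x)\lor A$ and $P(\bar x)\lor B$, where $\theta\to A$ and $\neg\theta\to B$ are valid. Each $A\lor B$ is therefore valid, so all these clauses are equality-blocked.

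Suppose $P(\bar x)$ is defined by $\exists y\,Q(\bar x,y)$. Its clauses are
$$P(\bar x)\lor\neg Q(\bar x,y),\qquad \neg P(\bar z)\lor Q(\bar z,f(\bar z)).$$
For the first clause use the patch $\{P(\bar x),\,f(\bar x)\approx y\}$. Condition (W1) is immediate. The premise of (W2) is contradictory, since it makes $P$ both true and false at one tuple.

The second clause is the only other clause that contains a head. It is affected only at $\bar z=\bar x$, where $Q(\bar z,f(\bar z))$ becomes true. So the first clause is $\emptyset$-blocked. After its removal, the second has no resolvents on $P$. Universal quantifiers are dual. ∎

For this clausification, Corollary 6 proves the conjecture of [1] and, with the new notion of blocking, removes its restriction to quantifier-free $\varphi$.

## 5. Complexity

The input specifies $T$ by marking each symbol with its colour and its membership in $\Gamma$. The notation $\tilde O$ hides polylogarithmic factors. The next lemma combines congruence closure with constructor reasoning in the manner of Oppen [18].

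**Lemma 7.** Let $H$ be a set of ground formulas of total size $m$, with subterms shared. Suppose each formula is an atom, a negated conjunction of atoms, or an implication from one predicate atom to a conjunction of equations. Then satisfiability of $T\cup H$ is decidable in time $\tilde O(m)$.

*Proof.* Work with the subterms and atoms that occur in $H$. Close the asserted atoms under equality reasoning, congruence, the implications in $H$, and injectivity of the $\Gamma$-symbols. Reject in any of these cases:

- all atoms of a negated conjunction have been derived;
- some congruence class contains two terms whose heads are distinct $\Gamma$-symbols or have different colours;
- there is a cycle in the graph on classes that has an edge from $f(\bar u)$ to each $u_i$ whenever $f\in\Gamma$.

Every rejection is clearly correct.

If there is no rejection, take the classes as elements, adding one element if there are none. The subterms define partial function tables. Fill each undefined entry with its own new element, and repeat this for the entries so created. Let predicates hold exactly at the derived atoms. Each new element is the value of exactly one entry and is created after that entry's arguments. So it causes no clash, no failure of injectivity and no cycle. The resulting structure satisfies $T\cup H$.

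For the running time, treat a predicate atom as a term that may be merged with $\top$. Incremental congruence closure processes $O(m)$ equations in total time $\tilde O(m)$ [12]. Store with each class one $\Gamma$-headed term, if it has any, and the list of implications waiting for that class to become true.

When two stored terms meet, either reject, or queue the equations between their arguments and discard one of the terms. When a class meets $\top$, fire its waiting implications. Each term is discarded at most once and each implication fires at most once, so $O(m)$ equations are queued. The final checks take linear time. ∎

**Theorem 8.** Let $m$ be the total size of $C$, $\omega$ and $D$. Let $k$ be the number of occurrences in $D$ of function symbols that are heads of $\omega$. The test for $D$ is decidable in time $2^k\tilde O(m^2)$. Conditions (W1) and (W2) over $T$ are decidable in time $\tilde O(m^2)$.

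In particular, $T$-blocking by a patch of predicate literals is decidable in time $\tilde O(m^2)$ per partner clause.

*Proof.* Treat variables as new uncoloured constants outside $\Gamma$. Conditions (W1) and (W2) assert that $O(m)$ conjunctions of literals are unsatisfiable, so Lemma 7 applies.

For the test, we may assume that all predicate literals of $\omega$ are negative, by exchanging a predicate with its complement where necessary.

Let $J$ be a subset of the $k$ occurrences. For a term occurrence $u$ in $D$, obtain $u^J$ by replacing the outermost occurrences from $J$ within $u$ by the right-hand sides of their patch equations. Define a set $\Theta_J$ as follows. For each occurrence $f(\bar u)$ with patch equation $f(\bar s)\approx t$, include $\bar u^J\approx\bar s$ if the occurrence is in $J$, and $\bar u^J\not\approx\bar s$ otherwise.

By induction on terms, every structure $M$ satisfies exactly one $\Theta_J$. For that $J$, the value of $u$ after the patch equals the value of $u^J$ in $M$.

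Given $\Theta_J$, the following table expresses in $M$ that a literal of $D$ is false after the patch.

| Literal of $D$ | Condition in $M$ |
|---|---|
| $\neg P(\bar u)$, where $\neg P(\bar s)\in\omega$ | $P(\bar u^J)$ and $\bar u^J\not\approx\bar s$ |
| $P(\bar u)$, where $\neg P(\bar s)\in\omega$ | $P(\bar u^J)\to\bar u^J\approx\bar s$ |
| any other literal | its complement, with each argument $u$ replaced by $u^J$ |

Take $\Theta_J$, these conditions for all literals of $D$, and the complements of the literals of $C$. Add one literal of $D$, to say that $D$ is true before the patch.

The test fails exactly when one of these at most $2^km$ sets is satisfiable together with $T$. Each has size $O(m)$ and the form required by Lemma 7. ∎

The *Hitting Set Conjecture* [13] concerns two lists $\mathcal A,\mathcal B$, each of $n$ subsets of $[d]=\{1,\dots,d\}$, where $d=c\log n$. The problem is to decide whether some $A\in\mathcal A$ meets every $B\in\mathcal B$. The conjecture says that there is no $\varepsilon>0$ for which this can be done in time $O(n^{2-\varepsilon})$ for every constant $c$. For conditional lower bounds on SAT preprocessing in the same spirit, see [17].

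**Theorem 9.**

1. Under the Hitting Set Conjecture, the test for a single predicate literal cannot be decided in time $O(m^{2-\varepsilon})$ for any $\varepsilon>0$. The same holds for both blocking notions of [1].
2. For general patches the test is coNP-complete. It is hard already for ground clauses, $T=\emptyset$, and a patch consisting of one equation of $C$.

*Proof.* (1) For $X\subseteq[d]$, let $\bar t_X=(w,t_1,\dots,t_d)$, where $t_j=y_j$ if $j\in X$ and $t_j=w$ otherwise. Put
$$C=P(z,\dots,z),\qquad D=\neg R(\bar t_\emptyset)\lor\bigvee_{B\in\mathcal B}R(\bar t_B)\lor\bigvee_{A\in\mathcal A}\neg P(\bar t_{[d]\setminus A}).$$
These clauses have size $O(nd)$ and contain no function symbols.

Resolving on the literal for $A$ identifies $y_j$ with $w$ for all $j\notin A$. If $A$ misses some $B$, this identifies $\bar t_B$ with $\bar t_\emptyset$. So if every $A$ misses some $B$, all flat and ordinary $L$-resolvents are valid, and the test succeeds.

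Suppose instead that $A$ meets every $B$. On the domain $\{0,1\}$, set $z=w=0$, and set $y_j=1$ exactly for $j\in A$. Let $R$ hold only at the zero tuple, and let $P$ hold everywhere else. Then $C$ is false and $D$ is true, and the patch makes $D$ false. By Proposition 5, both notions of [1] fail as well.

(2) For membership in coNP, guess $J$ and the literal in the proof of Theorem 8.

For hardness, let $\varphi(v_1,\dots,v_r)$ be a NAND formula. Satisfiability remains NP-hard under the restriction $\varphi(0,\dots,0)=0$. Write $\varphi$ as a term in a binary symbol $h$, and take constants $0,1,a,c_1,\dots,c_r$. Put
$$C=f(a)\approx1\ \lor\ 0\approx1\ \lor\ \bigvee_i f(c_i)\not\approx0\ \lor\bigvee_{i,j\in\{0,1\}}h(i,j)\not\approx(i\text{ NAND }j),$$
$$D=\varphi(f(c_1),\dots,f(c_r))\not\approx1,\qquad \omega=\{f(a)\approx1\}.$$
Whenever $C$ is false, $D$ is true. After the patch, $f(c_i)$ is $1$ if $c_i=a$, and $0$ otherwise. Every such pattern is possible, as one sees by taking $f$ to be constantly $0$ before the patch. So the test fails exactly when $\varphi$ is satisfiable. ∎

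## 6. Optimality

Suppose that all function symbols of $C$ and $D$ are coloured and that each $\Gamma$-symbol has a colour of its own. This holds for the canonical choice in Section 3. The formulas below may contain additional uncoloured constants.

**Theorem 10.** Let $C=P(\bar s)\lor C'$, and let $D$ conform to $T$. Suppose $P$ occurs positively in neither $C'$ nor $D$. The following are equivalent.

1. $D$ passes the test for the patch $\{P(\bar s)\}$.
2. $C$ is redundant with respect to every conforming $F$ in which each clause containing $P$ negatively is an instance of $D$.

Thus, on such clauses, no sound criterion can accept more if it sees only $C$, the partner clauses and the fact that $F$ conforms, and is stable under instantiating partners. The proof adapts the unit-clause construction used for propositional logic in [14]. The new difficulty is to force the required equalities using only conforming equations.

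*Proof.* (1 ⇒ 2) Instances of $D$ pass the test, as do clauses without a negative $P$-literal. Apply Theorem 3.

(2 ⇒ 1) Suppose the test fails for some $M\models T$ and some assignment. Let $U$ be the set of subterms of $C$ and $D$, and write $[u]$ for the value of $u\in U$. Name each such value $d$ by a new constant $c_d$. Define a ground term $r(d)$ that denotes $d$:

- If $d=[f(u_1,\dots,u_n)]$ for a term in $U$ with $f\in\Gamma$, put $r(d)=f(r([u_1]),\dots,r([u_n]))$.
- If $d=[f(u_1,\dots,u_n)]$ for a term in $U$ with $f\notin\Gamma$, choose one such term and put $r(d)=f(c_{[u_1]},\dots,c_{[u_n]})$.
- Otherwise, put $r(d)=c_d$.

Since $M\models T$, the first two cases are exclusive, and the recursion in the first is unambiguous and well-founded.

Let $\theta$ map each variable $x$ to $r([x])$. Put
$$S=\{u\theta\approx r([u]) : u\in U\text{ is headed by a symbol outside }\Gamma\}.$$
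These equations are true in $M$. They conform to $T$, because terms with the same value have heads of the same colour. Induction on $u$ gives $S\models u\theta\approx r([u])$ for all $u\in U$. Hence
$$[u]=[v]\quad\text{implies}\quad S\models u\theta\approx v\theta.\tag{$*$}$$

Take $I$ from Lemma 4, and let $Z=C'\lor(D\setminus I)$. This clause is false in $M$ under the assignment. Let $F$ consist of $S$, the clause $D\theta$, and the complements of all literals of $Z\theta$ other than disequations. Then $M\models F$, the set $F$ conforms, and $D\theta$ is its only clause containing $P$ negatively.

Every model of $F$ falsifies $Z\theta$, where the disequations are handled by $(*)$. If the model also satisfies $C$, it satisfies $P(\bar s\theta)$. By $(*)$ it then falsifies all literals in $I\theta$, and hence falsifies $D\theta$. So $F\cup\{C\}$ is unsatisfiable, and 2 fails. ∎

## 7. Higher-order logic

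We use the logic of [5]: extensional rank-1 polymorphic higher-order logic with Hilbert choice and general (Henkin) semantics. A *$p$-literal* has the form $(\neg)\,p\langle\bar\tau\rangle\,\bar s$. An occurrence of $p$ is *deep* if it is not the head of such a literal. Flat resolvents are defined as in Section 1, after applying a most general unifier of the type arguments of the resolved literals. If no such unifier exists, there is no resolvent.

The obstacle is that a repaired predicate must be an element of the given Henkin model. One flip is $\lambda$-definable, but the limit of infinitely many flips need not belong to the model. We therefore carry out the maximality argument inside the model.

**Theorem 11.** Let $C=L\lor C'$, where $L$ is a $p$-literal and $p$ has no deep occurrence in $F\cup\{C\}$. Suppose that each $D\in F$ satisfies one of the following:

- **(a)** all flat $L$-resolvents of $C$ with $D$ are valid;
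- **(b)** $C'$ has no $p$-literal with the polarity of $L$, and all binary flat $L$-resolvents of $C$ with $D$ are valid.

If $F$ has a general model, then so does $F\cup\{C\}$.

Case (a) is the generalization sought in [5]. Case (b) is their criterion without polymorphism-safety.

*Proof.* Assume that $L$ is positive. The negative case is dual.

**Step 1: finitely many monomorphic clauses suffice.** Regard each monomorphic instance of a symbol as a separate constant. A general interpretation restricts to a Henkin structure for these constants.

Conversely, take a Henkin structure and rename its elements so that distinct types have distinct domains. These domains form the universe of a general interpretation in which every type valuation comes from a monomorphic substitution.

So a clause set is satisfiable exactly when the set of its monomorphic instances is. Likewise, monomorphic instances of valid clauses hold in every Henkin structure with choice.

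Henkin semantics is compact [15]. It therefore suffices to satisfy a finite set $F_0$ of monomorphic instances of $F$ together with finitely many monomorphic instances $C_1,\dots,C_q$ of $C$. Fix a Henkin model $M$ of $F_0$. Let $p_1,\dots,p_r$ be the distinct instances of $p$ that head the blocking literals of the $C_j$.

Call a relation *internal* if it is an element of the appropriate domain of $M$. Every relation defined by a formula with parameters is internal. Let $\mathcal G$ be the family of tuples $X=(X_1,\dots,X_r)$ of internal predicates such that $F_0$ holds when each $p_i$ is interpreted as $X_i$. This family is nonempty, and it is internal because $F_0$ is finite. Order it by componentwise inclusion.

Since $p$ has no deep occurrence, neither the arguments of $p$-literals nor the other literals depend on $X$.

**Step 2: $\mathcal G$ is closed under unions of nonempty internal chains.** The union of such a chain is definable, and so is internal. Suppose it falsifies a clause of $F_0$ under some valuation. The finitely many atoms of the clause's negative $p$-literals all hold already in one member of the chain. Its positive $p$-literals are false in every member. That member therefore falsifies the clause, a contradiction.

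**Step 3: $\mathcal G$ has a maximal member.** We check that Zermelo's classical tower argument works in $M$.

Using Hilbert choice once for each component, define $g$ on $\mathcal G$ so that $X\subseteq g(X)\in\mathcal G$, with strict inclusion unless $X$ is maximal. Fix $X_0\in\mathcal G$. A *tower* is an internal subfamily of $\mathcal G$ that contains $X_0$ and is closed under $g$ and under unions of nonempty internal chains. The intersection $\mathcal W$ of all towers is definable, so it is the least tower. All its members contain $X_0$.

Call $X\in\mathcal W$ *extreme* if $g(Y)\subseteq X$ whenever $Y\in\mathcal W$ and $Y\subsetneq X$. For extreme $X$, the definable family
$$\{Y\in\mathcal W: Y\subseteq X\text{ or }g(X)\subseteq Y\}$$
is a tower, and so equals $\mathcal W$.

This dichotomy shows that the extreme members form a tower:

- $X_0$ is extreme vacuously.
- If $X$ is extreme and $Y\subsetneq g(X)$, then $Y\subseteq X$, and so $g(Y)\subseteq g(X)$.
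- If $Y$ is strictly below the union of a chain of extreme members, then it is strictly below one of them, and so $g(Y)$ is contained in the union.

Hence every member of $\mathcal W$ is extreme, and $\mathcal W$ is a chain. Its union $X^*$ lies in $\mathcal W$ and satisfies $g(X^*)\subseteq X^*$. Thus $X^*$ is maximal in $\mathcal G$.

**Step 4: $X^*$ satisfies every $C_j$.** Suppose $C_j$ is false under some valuation. Let its blocking literal have head $p_i$ and argument values $\bar d$. Replace $X_i^*$ by
$$\lambda\bar y.\ X_i^*\,\bar y\lor\bar y\approx\bar d .$$
This gives a strictly larger internal tuple. By maximality, it falsifies some clause of $F_0$.

Because $p$ has no deep occurrence, the proof of Lemma 4 applies unchanged. In case (a), it gives a flat resolvent that is false before the change. In case (b), it gives a binary flat resolvent that is false after the change.

The resolved literals have the same monomorphic type arguments. So the false clause is an instance of a resolvent that was assumed valid. This is a contradiction, since both structures are Henkin structures with choice. ∎

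**Theorem 12.** Theorem 11(a) becomes false under either of these changes:

1. Hilbert choice is removed from the logic.
2. "Valid" is replaced by "implied by $F$".

In particular, implication modulo flat resolution is unsound in the logic of [5].

*Proof.* (1) Let $p:\iota\to\iota\to o$, and put
$$C=p\,x\,y\lor p\,y\,x\lor x\approx y,\qquad L=p\,x\,y.$$
Let $F$ consist of $\neg p\,u\,v\lor\neg p\,v\,u$ and the unit clause
$$\forall r\,\exists x\,\exists y.\ x\not\approx y\land(r\,x\,y\leftrightarrow r\,y\,x).$$

There are three flat $L$-resolvents. In each binary one, the flattening equations make the two remaining $p$-literals complementary. In the third they force $x\approx y$. So all three are valid.

The set $F\cup\{C\}$ is unsatisfiable, as we see by taking $r=p$.

To satisfy $F$, use Fraenkel's permutation model (compare Andrews [16]). Interpret $\iota$ as an infinite set. At each function type, take the functions of *finite support*, meaning those invariant under all permutations of $\iota$ that fix some finite set pointwise. The logical constants are invariant, and $\lambda$-definitions preserve finite support, so this is a Henkin structure.

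Every binary relation $r$ in it is invariant under exchanging two elements outside its support. This verifies the unit clause. Interpreting $p$ as the empty relation satisfies the other clause.

(2) Take a unary type constructor $\ell$ and symbols
$$z,b:\iota,\qquad s:\iota\to\iota,\qquad p:\iota\to o,\qquad q:\Pi\alpha.\,\iota\to o.$$
Let $F$ consist of the induction axiom
$$\forall r.\ \big(r\,z\land\forall x\,(r\,x\to r\,(s\,x))\big)\to\forall x\,r\,x$$
and the clauses
$$p\,z,\qquad \neg p\,x\lor q\langle\alpha\rangle x,\qquad \neg q\langle\ell\alpha\rangle x\lor q\langle\alpha\rangle(s\,x),\qquad \neg q\langle o\rangle b .$$
Let $C=p\,(s\,y)\lor\neg p\,y$ and $L=p\,(s\,y)$.

The only flat $L$-resolvent is equivalent to $\neg p\,y\lor q\langle\alpha\rangle(s\,y)$. The set $F$ implies it, through $q\langle\ell\alpha\rangle y$. However, $F\cup\{C\}$ is unsatisfiable: induction gives $p\,b$, and hence $q\langle o\rangle b$.

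It remains to satisfy $F$. Given finitely many monomorphic instances, choose $k\geq1$ such that $q\langle\ell^n o\rangle$ occurs in them only for $n<k$. Use the standard model over $\mathbb N$, with $z=0$, $s$ the successor, $b=k$ and $p=\{0\}$. Put $q\langle\ell^n o\rangle=\{x:x+n<k\}$, and let all other instances of $q$ be true everywhere. This satisfies the given instances. By compactness and Step 1 above, $F$ has a general model. ∎

## References

1. B. Kiesl, M. Suda, M. Seidl, H. Tompits, A. Biere. Blocked clauses in first-order logic. LPAR-21, 2017. arXiv:1702.00847.
2. B. Kiesl, M. Suda. A unifying principle for clause elimination in first-order logic. CADE-26, 2017.
3. B. Kiesl. *Structural Reasoning Methods for Satisfiability Solving and Beyond*. Dissertation, TU Wien, 2019.
4. P. Vukmirović, J. Blanchette, M. Heule. SAT-inspired eliminations for superposition. FMCAD, 2021.
5. J. Blanchette, P. Vukmirović. SAT-inspired higher-order eliminations. *Logical Methods in Computer Science* 19(2), 2023. arXiv:2208.07775.
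6. F. Achammer, S. Hetzl, R. A. Schmidt. Computing witnesses using the SCAN algorithm. arXiv:2604.27939, 2026.
7. M. Heule, B. Kiesl, A. Biere. Short proofs without new variables. CADE-26, 2017.
8. N. Bjørner, K. Fazekas. On incremental pre-processing for SMT. CADE-29, 2023.
9. R. Bryant, S. German, M. Velev. Processor verification using efficient reductions of the logic of uninterpreted functions to propositional logic. *ACM Transactions on Computational Logic* 2(1), 2001.
10. K. Claessen, A. Lillieström, N. Smallbone. Sort it out with monotonicity. CADE-23, 2011.
11. K. Clark. Negation as failure. In *Logic and Data Bases*, 1978.
12. R. Nieuwenhuis, A. Oliveras. Fast congruence closure and extensions. *Information and Computation* 205(4), 2007.
13. A. Abboud, V. Vassilevska Williams, J. Wang. Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs. SODA, 2016.
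14. B. Kiesl, M. Seidl, H. Tompits, A. Biere. Local redundancy in SAT: generalizations of blocked clauses. *Logical Methods in Computer Science* 14(4), 2018.
15. L. Henkin. Completeness in the theory of types. *Journal of Symbolic Logic* 15, 1950.
16. P. Andrews. General models, descriptions, and choice in type theory. *Journal of Symbolic Logic* 37, 1972.
17. M. Järvisalo, J. Korhonen. Conditional lower bounds for failed literals and related techniques. SAT, 2014.
18. D. Oppen. Reasoning about recursively defined data structures. *Journal of the ACM* 27, 1980.
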